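# Quantum Complexity of Reading the Potential at One Node of a Three-Dimensional Gate Insulator

Claude

*Autonomous unpublished manuscript*

*Abstract*—The quantum cost of finding the potential at a prescribed mesh node of a gate insulator is studied. The mesh has $N^3$ cells, the permittivity is an arbitrary function with values in $[1,K]$, and fixed charges are allowed. It is shown that $\tilde O(K^2\log N/\varepsilon)$ queries to the material data give the potential to error $\varepsilon$, with polylogarithmic gate overhead. The energy-norm analysis of existing preconditioned solvers gives a factor $\sqrt N$ for this task. It is also shown that the logarithm cannot be removed. At constant accuracy, the query complexity is $\min\{\log N,e^{\Theta(\sqrt K)}\}$ up to powers of $K$. All results are proved for an ideal quantum computer, and no simulation is reported.

## I. INTRODUCTION

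A quantum linear solver such as HHL [1] returns a state, whereas device modeling needs voltages. Morrell and Wong [2] applied HHL to 1-D gate stacks with at most eight unknowns. They found that more clock qubits reduce the error, and that a fidelity near 100% can coexist with a 16% error in the potential.

Preconditioning has since removed the condition-number bottleneck. Deiml and Peterseim [3] compute suitable functionals of the solution at cost $\tilde O(1/\varepsilon)$ without regularity assumptions, and their solver has been used for homogenization [4]. Suresh [5] gives a mesh-independent block encoding for two-phase media. Li [6] reduces readout costs by a multilevel correction, which uses second-order decay of the corrections and assumes efficient access to corrected coordinates. Heinrich [7] determined the complexity of point values, up to logarithms, when the coefficients are smooth and fixed.

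However, these results do not give an efficient nodal value in a rough 3-D dielectric. The solvers in [3], [5] control the energy norm, in which a nodal value must be resolved to relative precision $\varepsilon/\sqrt N$. One may average around the node instead, but the bias then decays only with the Hölder exponent of the solution. This exponent is at least $e^{-O(\sqrt K)}$ [8], and Guerra [9] recently showed that this is sharp in 3-D. The resulting readout factor at constant accuracy is $\min\{\sqrt N,\exp(e^{\Theta(\sqrt K)})\}$.

In this work, that factor is replaced by its logarithm, and the logarithm is proved necessary. The algorithm uses a preconditioner centered at the node. The lower bound uses a dielectric that stores one bit of a parity at each length scale.

## II. STRUCTURES AND RESULTS

Let $N=2^n\ge64$. The nodes are $x\in\mathbb Z_N\times\mathbb Z_N\times\{0,\dots,N\}$, so the device is laterally periodic and has plates at $x_3=0$ and $x_3=N$. Each nearest-neighbor edge $e=(e^-,e^+)$ has a permittivity $a_e\in[1,K]$. Write $(Du)_e=u(e^+)-u(e^-)$ and $A=D^TaD$. The finite-volume Poisson equation is

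$$Au=\rho+D^Tq\ \text{ at interior nodes},\qquad u|_{x_3=0}=0,\quad u|_{x_3=N}=1. \tag{1}$$

We assume $|\rho|\le N^{-2}$ and $|q|\le N^{-1}$. In mesh units, these describe bounded volume charge and bounded polarization, which includes charge sheets at interfaces. Layered stacks such as those in [2] are the case in which the data depend only on $x_3$.

A query returns $(a_e,q_e)$ or $\rho(x)$ and may be made in superposition. Given an interior node $x^*$, the task is to output $u(x^*)$ to additive error $\varepsilon<1/2$ with probability at least $2/3$. Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

**Theorem 1.** *The task can be solved with*

$$O\!\left(\frac{K^2}{\varepsilon}\,\min\Big\{n,\ e^{C\sqrt K}\ln\frac2\varepsilon\Big\}\,\ln\frac{2K}{\varepsilon}\right)$$

*queries. The gate count is larger by a factor polynomial in $n$, $\ln(2K/\varepsilon)$ and the word length of the data.*

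**Theorem 2.** *Let $N,K\ge C$. The following hold even with no charges and only two permittivity values.*

1. *For $\varepsilon=1/4$, every quantum algorithm needs at least $c\min\{n,e^{c\sqrt K}\}$ queries.*
2. *For $\varepsilon\le1/200$ and $N\ge K/\varepsilon$, every quantum algorithm needs at least $c\sqrt K/\varepsilon$ queries.*

For example, at contrast $K=C(\ln n)^2$ and error $1/4$, the complexity is $\log N$ up to a power of $\log\log N$.

## III. ALGORITHM AND ANALYSIS

### A. Overview

The device is divided into dyadic shells around $x^*$. Each shell is preconditioned by a local Laplacian and weighted by the square root of its radius. With these weights, $u(x^*)$ is a bounded functional, and the condition number is linear in the number of shells. The potential is then read from the kernel of an augmented matrix.

Several ingredients are borrowed. Overlapping domain decomposition was brought to quantum solvers in [10], and the isometry $D\Delta^{-1/2}$ is used in [5]. Kernel projection for an augmented system follows [11], and enlarging the output coordinate is analogous to padding in [12]. The new step is the centered weighting together with its stability estimate, Lemma 3.

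### B. Local Estimates

The next two lemmas are lattice versions of estimates of De Giorgi, Moser and Bombieri–Giusti [8], [13]. We prove them because their dependence on $K$ is needed.

Let $\mathcal H$ be the functions that vanish on both plates. We extend them to $\mathbb Z^3$ by periodicity and odd reflection in the plates, reflecting $a$ evenly. The extension is harmonic ($Av=0$) on the plates. Let $Q_R$ be a lattice cube of $\ell^\infty$-radius $R$. Unmarked norms are Euclidean.

We use the Sobolev inequality $\|v\|_6\le C\|Dv\|$, which holds on $\mathcal H$ and for finitely supported functions on $\mathbb Z^3$. If $wAw\le0$ on the support of $\eta$, then

$$\sum_ea_e\,(D(\eta w))_e^2\le\sum_ea_e\,w(e^-)w(e^+)(D\eta)_e^2. \tag{2}$$

Indeed, the left side minus the right side equals $\langle\eta^2w,Aw\rangle$.

**Lemma 1.** *Let $w\ge0$ and $Aw\le0$ on a cube $Q_R$ with center $y$ and $R\ge1$. For $p\in\{2,6\}$,*

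$$w(y)\le CK^{3/(2p)}\Big(R^{-3}\sum_{Q_R}w^p\Big)^{1/p}.$$

*Proof.* Put $R_k=\lfloor R2^{-k}\rfloor$, $p_k=3^kp$ and $k_*=\lfloor\log_2R\rfloor$. By convexity, $Aw^{p_k/2}\le0$ on $Q_R$. For $k<k_*$, apply (2) and the Sobolev inequality to $w^{p_k/2}$, with a linear cutoff between radii $R_{k+1}$ and $R_k$. This gives

$$\|w\|_{p_{k+1},Q_{R_{k+1}}}\le(CK4^kR^{-2})^{1/p_k}\|w\|_{p_k,Q_{R_k}}.$$

Multiply these inequalities. We have $\sum_{k<k_*}1/p_k=\frac3{2p}(1-3^{-k_*})$ and $R^{3^{-k_*}}\le2$, and the last norm dominates $w(y)$. ∎

**Lemma 2.** *There is $\alpha=e^{-C\sqrt K}\le1/2$ such that, if $v$ is harmonic on $Q_R$, then $\operatorname{osc}_{Q_r}v\le C(r/R)^\alpha\operatorname{osc}_{Q_R}v$ for concentric cubes with $1\le r\le R$.*

*Proof.* It suffices to show that the oscillation shrinks by a factor $1-e^{-C\sqrt K}$ from $Q_{4R}$ to $Q_R$. After an affine change, $v$ has minimum $0$ and maximum $2$ on $Q_{4R}$, and $v\ge1$ on half of $Q_{2R}$. Add an arbitrarily small constant to make $v$ positive. Put $w_t=(-\ln v-t)_+$ for $t\ge0$. We must show that $w_0\le C\sqrt K$ on $Q_R$.

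The function $U=\min\{e^tv,1\}=e^{-w_t}$ satisfies $AU\ge0$. Test this against $\eta^2(1/U-1)$, where $\eta\ge0$ is supported in $Q_{4R-1}$. On an edge with endpoint values $U_1\le U_2$, let $X=(U_2-U_1)/\sqrt{U_1U_2}$. The edge contributes $a_e$ times

$$-\eta_1^2X^2+(\eta_2^2-\eta_1^2)(1-U_2)\frac{U_2-U_1}{U_2}\le-\tfrac12\eta_1^2X^2+3(D\eta)^2\mathbf 1_{U_2<1}.$$

Since $X\ge\ln(U_2/U_1)$, it follows that

$$\sum_e\min_e(\eta^2)\,(Dw_t)^2\le6K\sum_{e\subset\{w_t>0\}}(D\eta)^2. \tag{3}$$

Take $t=0$ and apply the Poincaré inequality to $w_0$, which vanishes on half of $Q_{2R}$. This gives $\sum_{Q_{2R}}w_0^2\le CKR^3$. For a constant $\Gamma$, define

$$t_k=(\Gamma+1-2^{-k})\sqrt K,\qquad R_k=R+\lfloor R2^{-k}\rfloor,\qquad\phi_k=R^{-3}\,|\{w_0>t_k\}\cap Q_{R_k}|.$$

Then $\phi_0\le C/\Gamma^2$. While $2^k\le R$, let $\eta$ be a linear cutoff between $R_{k+1}$ and $R_k$, and let $F=\eta\min\{w_{t_k},t_{k+1}-t_k\}$. By (3) and the product rule, $\|DF\|^2\le CK4^kR\phi_k$. The Sobolev inequality gives $\phi_{k+1}\le C2^{12k}\phi_k^3$.

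For a large absolute $\Gamma$, induction yields $\phi_k\le\phi_02^{-6k}$. At the first $k$ with $2^k>R$, we have $\phi_k<R^{-3}$, so the set is empty. Hence $w_0\le(\Gamma+1)\sqrt K$ on $Q_R$. ∎

### C. Shell Coordinates

Let $r(x)$ be the periodic $\ell^\infty$-distance from $x^*$. Put $J=n-4$, fix $0\le j_0<J$, and let $L=J-j_0+1$ be the number of shells. With $\theta_j=\min\{1,(2-r/2^j)_+\}$, define

$$\chi_{j_0}=\theta_{j_0},\qquad\chi_j=\theta_j-\theta_{j-1}\quad(j_0<j<J),\qquad\chi_J=1-\theta_{J-1}.$$

These functions sum to one. For $j>j_0$, $\chi_j$ vanishes where $r\le2^{j-1}$. Put $\zeta_j=\theta_{j+1}$ for $j<J$ and $\zeta_J=1$, so that $\zeta_j\chi_j=\chi_j$. The Hölder and Sobolev inequalities give

$$\|D(\zeta_j\varphi)\|\le C\|D\varphi\|\qquad(\varphi\in\mathcal H). \tag{4}$$

Patch $j$ is a box of side $N_j=2^{j+4}$ inside the device. It is laterally centered at $x^*$ and contains all nodes with $r\le2^{j+2}$. Patch $J$ is the whole device. Let $\Delta_j$ be the positive unit-permittivity Laplacian of patch $j$, with periodic sides and grounded top and bottom. Then $\|\Delta_j^{-1/2}\|\le N_j/2$, and $\|\Delta_j^{1/2}\zeta_j\varphi\|=\|D(\zeta_j\varphi)\|$ for $\varphi\in\mathcal H$.

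Define $S_j=\chi_j\Delta_j^{-1/2}$ and $T_j=DS_j$. Since $|D\chi_j|\le C/N_j$, we have $\|T_j\|\le C$. The trial map $P$, the test map $W$ and the coordinates $Z$ are

$$Pz=\sum_j2^{j/2}S_jz_j,\qquad(Wf)_i=2^{-i/2}S_i^Tf,\qquad Z_j(v)=2^{-j/2}\Delta_j^{1/2}(\zeta_jv).$$

Then $PZ(v)=v$. Also, $W$ is injective, because $(Wf)_i$ determines $\chi_if$. The preconditioned matrix $M=WAP$ has blocks

$$M_{ij}=2^{(j-i)/2}\,T_i^TaT_j. \tag{5}$$

For $|i-j|\ge2$, no edge touches the supports of both $\chi_i$ and $\chi_j$. Thus $M$ is block tridiagonal, and the exponentially large weights never appear in it.

Let $\nu$ be the uniform probability vector on the interior nodes with $r<2^{j_0}$, and write $\bar v=\langle\nu,v\rangle$. When $j_0=0$, this is exactly $v(x^*)$. We have $\overline{Pz}=\langle d,z\rangle$, where $d=2^{j_0/2}S_{j_0}^T\nu$ lies in block $j_0$ and $\|d\|\le C$.

**Lemma 3.** *Let $v\in\mathcal H$, $\beta=WAv$ and $\|\beta\|_1=\sum_i\|\beta_i\|$. Then*

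$$|\bar v|\le CK^{1/4}\|\beta\|_1,\qquad\|Z_j(v)\|\le CK^{3/4}\|\beta\|_1\quad\text{for every }j.$$

*Proof.* Put $f=Av$ and write $v=\sum_iv_i$, where $v_i\in\mathcal H$ solves $Av_i=\chi_if$. For $\varphi\in\mathcal H$, (4) gives

$$\langle\chi_if,\varphi\rangle=\langle S_i^Tf,\Delta_i^{1/2}\zeta_i\varphi\rangle\le C2^{i/2}\|\beta_i\|\,\|D\varphi\|.$$

Taking $\varphi=v_i$ and using $a\ge1$, we obtain

$$\|v_i\|_6+\|Dv_i\|\le C2^{i/2}\|\beta_i\|. \tag{6}$$

For $j>i-4$, (4) and (6) give $\|Z_j(v_i)\|\le C\|\beta_i\|$. For $i<j_0+4$, they also give $|\bar v_i|\le C2^{-j_0/2}\|v_i\|_6\le C\|\beta_i\|$.

Now let $i\ge j_0+4$. Then $v_i$ is harmonic where $r\le2^{i-1}$. Lemma 1, applied to $|v_i|$ with $p=6$, gives

$$\max_{r\le2^{i-2}}|v_i|\le CK^{1/4}\|\beta_i\|. \tag{7}$$

This bounds $\bar v_i$. For $j\le i-4$, apply (2) with $\eta=\zeta_j$:

$$\|Z_j(v_i)\|^2=2^{-j}\|D(\zeta_jv_i)\|^2\le CK\max_{r\le2^{j+2}}v_i^2\le CK^{3/2}\|\beta_i\|^2. \tag{8}$$

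Summing over $i$ completes the proof. ∎

It remains to include the bias. If $x_3^*\le N/2$, let $g=(4x_3/N-3)_+$. Otherwise let $g=\min\{1,4x_3/N\}$. In both cases $g$ has the plate voltages and is constant where $r\le N/4$. From now on,

$$v=u-g\in\mathcal H,\qquad b=WAv=W\big(\rho+D^T(q-aDg)\big).$$

**Lemma 4.** *We have $\|Z(v)\|\le CK^{3/4}\sqrt L$, $|\bar v|\le CK^{1/4}$, and $|v(x^*)-\bar v|\le CK^{1/4}(2^{j_0}/N)^\alpha$.*

*Proof.* Split $v$ into a bias part $v'$ and a charge part $v''$.

The maximum principle gives $|v'|\le1$, and $v'$ is harmonic where $r<N/4$. The first inequality in (8) gives $\|Z_j(v')\|\le C\sqrt K$ for $j<J$. The same holds for $j=J$, since $\|Dv'\|^2\le\sum a(Dg)^2\le CKN$. Lemma 2 bounds $|v'(x^*)-\bar v'|$.

For the charge part, $\beta=W(\rho+D^Tq)$ satisfies

$$\|\beta_i\|\le C2^{-i/2}\big(N_i^{5/2}N^{-2}+N_i^{3/2}N^{-1}\big)\le C2^i/N.$$

Hence $\|\beta\|_1\le C$, and Lemma 3 gives the first two claims.

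For the third claim, split $v''=\sum_{i=0}^Jv_i$ using the full partition, whose shells start at index $0$. By (6) and (7), a piece with $i<j_0+4$ has $|v_i(x^*)|+|\bar v_i|\le CK^{1/4}2^i/N$. By (7) and Lemma 2, each other piece has

$$|v_i(x^*)-\bar v_i|\le CK^{1/4}(2^i/N)\,2^{\alpha(j_0-i)}.$$

Both sums are geometric because $\alpha\le1/2$. ∎

We now choose $j_0=\max\{0,\,J-\lceil C\alpha^{-1}\ln(2K/\varepsilon)\rceil\}$. Then

$$|v(x^*)-\bar v|\le\varepsilon/2,\qquad L\le C\min\{n,\,e^{C\sqrt K}\ln(2/\varepsilon)\}. \tag{9}$$

## IV. CIRCUIT IMPLEMENTATION

### A. Augmented Matrix

Put $\lambda=K^{3/4}\sqrt L$ and $\mu=K^{1/2}\sqrt L$. Add a reference coordinate $y_0$ and an output coordinate $y_1$, with unit vectors $e_0$ and $e_1$. Define

$$B(z,y_0,y_1)=\Big(\frac{Mz-y_0b/\lambda}{K},\ \frac{y_1}{\mu}-\langle d,z\rangle\Big).$$

Since $WA$ is injective, every vector in $\ker B$ has $Pz=y_0v/\lambda$, and hence $y_1=K^{-1/4}\bar v\,y_0$. By Lemma 4, the kernel contains the vector $(Z(v)/\lambda,\,1,\,K^{-1/4}\bar v)$, whose norm is at most $C$. The orthogonal projector $\Pi$ onto $\ker B$ therefore satisfies

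$$\langle e_0,\Pi e_0\rangle\ge c,\qquad\bar v=K^{1/4}\,\frac{\langle e_1,\Pi e_0\rangle}{\langle e_0,\Pi e_0\rangle}. \tag{10}$$

Every vector $(\beta,\beta')$ in the range of $B$ has $K\beta=WAw$ for some $w\in\mathcal H$. One of its preimages is $(Z(w),\,0,\,\mu(\beta'+\bar w))$. By Lemma 3 and $\|\beta\|_1\le\sqrt L\|\beta\|$, this preimage has norm at most $CK^{7/4}L\,\|(\beta,\beta')\|$. Thus every nonzero singular value of $B$ is at least $1/\kappa$, where

$$\kappa=CK^{7/4}L. \tag{11}$$

### B. Block Encoding

Odd reflection embeds the functions on patch $j$ in the torus $\mathbb Z_{N_j}^2\times\mathbb Z_{2N_j}$, with zero amplitude at vertical frequency zero. There, $\Delta_j^{-1/2}/N_j$ and the three components of $D\Delta_j^{-1/2}$ are explicit Fourier multipliers of modulus at most one. Each is block encoded by a quantum Fourier transform, a controlled rotation and the inverse transform. The product rule

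$$(T_jz)_e=\chi_j(e^+)\,(D\Delta_j^{-1/2}z)_e+(N_jD\chi_j)_e\,\big(N_j^{-1}\Delta_j^{-1/2}z\big)(e^-)$$

then encodes $T_j$ with normalization $O(1)$. The same holds for $S_j/N_j$. These circuits can be controlled on $j$ and make no queries.

By (5), $M/K$ is a sum of three block diagonals. Each consists of a shift of $j$, two such circuits and the diagonal matrix $a/K$. So $M/K$ has normalization $O(1)$ and uses $O(1)$ queries.

For the column $b/K$, prepare a superposition over $i$ and a uniform superposition over the nodes or edges of patch $i$. Rotate an ancilla by $N^2\rho$ or $N(q-aDg)/(5K)$, both of which lie in $[-1,1]$. Then apply $S_i^T/N_i$ or $T_i^T$. The required amplitudes for $i$ are $O(2^i/N)$ and are square summable, so the normalization is again $O(1)$. The vector $d$ is obtained from a uniform superposition over a box and $S_{j_0}^T/N_{j_0}$.

Hence $B$ has a block encoding with normalization $O(1)$ and $O(1)$ queries. Implementing it to error $\delta$ takes a number of gates polynomial in $n$, $\ln(K/\delta)$ and the word length.

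### C. Proof of Theorem 1

We use two standard results.

- If a matrix is block encoded with normalization $O(1)$ and its nonzero singular values are at least $1/\kappa$, its kernel projector can be encoded to error $\eta$ with $O(\kappa\ln(1/\eta))$ calls [14].
- Amplitude estimation on a Hadamard test finds a matrix entry to error $\eta$, with probability $0.9$, using $O(1/\eta)$ calls [15].

Estimate both entries in (10) with $\eta=c\varepsilon K^{-1/4}$. Their ratio is bounded and the denominator is at least $c$, so this gives $\bar v$ to error $\varepsilon/2$. Output the estimate plus $g(x^*)$. By (9), the total error is at most $\varepsilon$. By (11), the number of queries is

$$O\big(\kappa\,\eta^{-1}\ln(1/\eta)\big)=O\big(K^2L\,\varepsilon^{-1}\ln(2K/\varepsilon)\big).$$

Taking $\delta$ inversely polynomial in this number gives the gate count. ∎

## V. LIMITS ON COST AND ACCURACY

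### A. A Dielectric That Computes Parity

The structure consists of two cones of high-permittivity fibers, each leading to one plate. Each cone carries the voltage of its plate across exponentially many scales. Two-well media are also behind Guerra's example [9], and reductions from parity are standard for linear solvers [16]. Here the wells are built on the lattice and exchanged once for each input bit equal to one. The leakage is bounded by Agmon's weighted-energy method [17].

A small absolute constant $\gamma\in(0,1)$ is fixed in Lemma 6. Put $\omega=e^{-5/\gamma}/3$, and let $C_0\ge(\gamma\omega)^{-2}$ be an integer. Define

$$m=\min\{\lfloor\sqrt{K/C_0}\rfloor,\lceil\ln n\rceil\},\qquad\Lambda=C_0m^2\le K,\qquad\ell=\min\{\lfloor e^m\rfloor,\lfloor n/4\rfloor\}.$$

Since $N,K\ge C$, we may assume that $m$ is large.

Use the axial coordinate $s=x_1$ and the transverse coordinate $p=(x_3-N/2,\,x_2)$, with $|x_2|\le N/2$. Put $t=\ln s$ and $t_*=\ln(N/32)$. Given bits $X_1,\dots,X_\ell$, define

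$$\Theta=\pi\sum_{i=1}^\ell X_i\min\{1,(t_*-1-i-t)_+\},\qquad p_*(s)=20s\,(\cos\Theta,\sin\Theta),$$

$$h=s^{1-1/m},\qquad\xi=\frac{p-p_*}{h},\qquad\Xi=\frac{|p-p_*|_\infty}{s}=|\xi|_\infty e^{-t/m}.$$

Note that $|p_*'|\le C$. A fiber is a curve of constant $\xi$. Let $F=\mathbb Z^2+[-\frac14,\frac14]^2$ and

$$H=\{1\le s\le N/10,\ \Xi\le2,\ \xi\in F\}.$$

Let $H'$ be the image of $H$ under $p\mapsto-p$. An edge has permittivity $\Lambda$ if it lies on a unit lattice cube that meets $H\cup H'$. All other edges have permittivity $1$.

Since $F=-F$, adding $\pi$ to $\Theta$ only exchanges $H$ and $H'$. The medium at level $t$ therefore depends only on $\Theta$ modulo $\pi$. Hence **each query depends on only $O(1)$ input bits**. The symmetry also gives $u(s,-p)=1-u(s,p)$.

The cone around $p_*$ stays clear of $H'$, the bottom plate and the lateral seam. Extend $f=1-u$ by zero above the top plate, using the same rule for $a$ there. Then $0\le f\le1$ and $Af\le0$ in this cone. Define the targets

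$$\mathcal T(\tau)=\{\tau\le t\le\tau+1,\ \Xi\le\omega\}.$$

The set $\mathcal T(t_*)$ lies above the top plate, so $f=0$ on it.

### B. Leakage Estimate

**Lemma 5.** *If a lattice function $\varphi$ is supported in $\{\Xi\le1,\ m\ln\Lambda+1\le t\le t_*+1\}$, then*

$$\Lambda\sum_x\varphi^2/s^2\le C_1\sum_ea_e(D\varphi)^2,$$

*where $C_1$ does not depend on $\gamma$ or $m$.*

*Proof.* Let $\tilde\varphi$ be the trilinear interpolant. On each unit cube, its $L^2$ norm and gradient norm are comparable to the lattice ones. Its support has $\Xi\le3/2$ and $\Lambda h^2/s^2\le1$. The volume element is $h^2\,d\xi\,ds$.

On each unit square of $\xi$ centered at an integer point, the Poincaré inequality bounds $\int\tilde\varphi^2$ by its part over $F$ plus $\int|\nabla_\xi\tilde\varphi|^2$, up to a constant. Since $\nabla_\xi=h\nabla_p$,

$$\Lambda\int\tilde\varphi^2/s^2\le C\Lambda\int_H\tilde\varphi^2/s^2+C\int|\nabla\tilde\varphi|^2.$$

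Along each fiber, the one-dimensional Hardy inequality with weight $h^2=s^{2-2/m}$ gives

$$\int\tilde\varphi^2s^{-2}h^2\,ds\le\frac{4}{(1-2/m)^2}\int\Big(\frac{d\tilde\varphi}{ds}\Big)^2h^2\,ds.$$

The fiber slope $p_*'+h'\xi$ is bounded on the support. Thus $\int_H\tilde\varphi^2/s^2\le C\int_H|\nabla\tilde\varphi|^2$. Every cube meeting $H$ has permittivity $\Lambda$ on all its edges, which proves the lemma. ∎

**Lemma 6.** *If $m\ln\Lambda+5m/\gamma+2\le\tau\le t_*-m$, then*

$$\max_{\mathcal T(\tau)}f\le\max_{\mathcal T(\tau+m)}f+e^{-m}.$$

*Proof.* Let $w=(f-\max_{\mathcal T(\tau+m)}f)_+$. Then $0\le w\le1$ and $Aw\le0$ in the cone, and $w=0$ on $\mathcal T(\tau+m)$.

Let $\sigma_0:\mathbb R\to\mathbb R$ equal $k$ on $[k-\frac13,k+\frac13]$ for each integer $k$, and be linear in between. Put $\sigma=\max\{|\sigma_0(\xi_1)|,|\sigma_0(\xi_2)|\}$, which differs from $|\xi|_\infty$ by at most one. Define

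$$\psi=\Big[\min\Big\{\gamma(t-\tau)+5m,\ \ 4m\Big(\frac52-\frac{\sigma e^{-\tau/m}}{\omega}\Big)\Big\}\Big]_+ .$$

Let $\Phi=e^\psi-1$ for $t\le\tau+m+\frac12$, and let $\Phi=0$ otherwise. We need three properties.

*(a) Support.* Where $\psi>0$, we have $t>\tau-5m/\gamma$ and

$$\Xi\le\tfrac52\,\omega\,e^{(\tau-t)/m}+1/\Lambda<1.$$

For $t\ge\tau+m$, this bound is below $\omega$, because $5/2<e$. So $w=0$ wherever $\psi>0$ and $\tau+m\le t\le\tau+m+1$. Edges crossing the truncation of $\Phi$ therefore contribute nothing to the right side of (2).

*(b) Size.* On the set $\mathcal N=\{\tau-1\le t\le\tau+2,\ \Xi\le1.2\,\omega\}$, we have $\sigma e^{-\tau/m}/\omega\le3/2$. Hence $\psi\ge4m$ there.

*(c) Slope.* Near the support, $|\nabla\xi|\le C/h$ and $h$ is large. Thus $\sigma$ takes equal values at the two ends of every edge of permittivity $\Lambda$, and $|D\psi|\le C\gamma/s$ on those edges. On the other edges, $|D\psi|\le Cm/(\omega s)$. By the choice of $\Lambda$, both cases give

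$$a_e(D\psi)^2\le C\gamma^2\Lambda/s^2,\qquad|D\psi|\le1,$$

with $C$ independent of $\gamma$.

Put $\varphi=\Phi w$. Below the truncation, $(D\Phi)^2\le C(D\psi)^2e^{\psi(e^-)+\psi(e^+)}$ and $we^\psi\le\varphi+1$. Also, the sum of $s^{-2}$ over the cone up to $t=\tau+m+1$ is at most $Ce^{\tau+m}$. Lemma 5 and (2) now give

$$\Lambda\sum\varphi^2/s^2\le C_1C\gamma^2\Lambda\Big(\sum\varphi^2/s^2+e^{\tau+m}\Big).$$

Fix $\gamma$ so that $C_1C\gamma^2\le1/2$. Then $\sum\varphi^2/s^2\le e^{\tau+m}$, and (b) gives

$$\sum_{\mathcal N}w^2\le Ce^{3\tau-7m}.$$

Each node of $\mathcal T(\tau)$ is the center of a cube of radius at least $ce^\tau$ inside $\mathcal N$. Lemma 1, with $p=2$ and contrast $\Lambda$, gives $w\le C\Lambda^{3/4}e^{-7m/2}\le e^{-m}$ at that node. ∎

### C. Proof of Theorem 2

For part 1, put $k=\lceil(\ell+4)/m\rceil$ and $\tau=t_*-km$. We have $t_*=n\ln2-O(1)$, $\ell\le n/4$ and $m\ln\Lambda=o(n)$. So Lemma 6 applies at each of the levels $t_*-m,\dots,t_*-km$. It gives $f\le ke^{-m}\le1/10$ on $\mathcal T(\tau)$.

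Let $x^*$ be the node with $s=\lceil e^\tau\rceil$ and $p=(20s,0)$. At this level, $\Theta=\pi\sum_iX_i$. If the parity is even, then $x^*\in\mathcal T(\tau)$ and $u(x^*)\ge9/10$. If it is odd, the mirror image of $x^*$ lies in $\mathcal T(\tau)$, and $u(x^*)\le1/10$.

An estimate with error $1/4$ therefore determines the parity, which needs at least $\ell/2$ quantum queries [18]. Since $\ell\ge c\min\{n,e^{c\sqrt K}\}$, part 1 follows.

For part 2, take a 1-D stack of permittivity $K$ in which $k$ of the lowest $N/2$ layers have permittivity $1$. The series-capacitor formula gives the mid-plane potential

$$u=1-\frac1{2(1+Y)},\qquad Y=\frac{k(K-1)}N.$$

Let $k_1=\lceil N/(8K)\rceil$ and $k_2=k_1+\lceil40\varepsilon N/K\rceil\le N/4$. Both values have $Y\le1$, where $du/dY\ge1/8$. Their potentials therefore differ by more than $2\varepsilon$.

Distinguishing Hamming weights $k_1<k_2\le N/4$ among $N/2$ bits takes $\Omega(\sqrt{k_1N}/(k_2-k_1))$ quantum queries [19]. Here this is $\Omega(\sqrt K/\varepsilon)$. ∎

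## VI. CONCLUSIONS

In this paper, the potential at any node of a 3-D gate insulator was obtained with a guaranteed error, at a cost polynomial in the contrast and polylogarithmic in the mesh size. No smoothness, periodic microstructure or choice of evolution time is needed. At constant accuracy, the query complexity is $\min\{\log N,e^{\Theta(\sqrt K)}\}$ up to powers of $K$. Therefore, no quantum solver for nodal values can be both mesh independent and polynomial in the contrast.

The best power of $K$ and the joint dependence on $\log N$ and $\varepsilon$ remain open. The error is additive and refers to the discrete equation (1). No separation from classical algorithms is claimed, and the hardware noise observed in [2] is not addressed.
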